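# Recognising Multidimensional Euclidean Distance Rankings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-metric multidimensional scaling takes a ranking of all pairs of objects by dissimilarity, and looks for points in $\mathbb R^d$ whose distances are ranked in the same way. We determine the complexity of deciding whether such points exist. On the line, linear programming suffices. For every fixed $d\ge2$, we prove that the problem is complete for the existential theory of the reals, and hence NP-hard, even though the ranking is complete and has no ties. The same holds for deciding whether Kruskal's stress can be made zero, where degenerate configurations are allowed. Consequently, the minimum stress is NP-hard to approximate within any factor. We also settle the case in which every object ranks all the others.

## 1. Introduction

Judgements of similarity are collected in psychology, ecology, marketing and machine learning. The numbers attached to them are often unreliable, while their order can be trusted. Shepard [1962] and Kruskal [1964] therefore proposed to draw a map of the objects from the order alone: more similar pairs should be closer together. Their method, *non-metric multidimensional scaling*, is now a standard tool [Borg and Groenen 2005]. It is usually run in two or three dimensions, by local minimisation of a badness-of-fit function called *stress*.

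Can one decide efficiently whether a perfect map exists? If only some comparisons are supplied, the problem is known to be hard. But the input of Shepard and Kruskal is a *complete* ranking, and completeness can help. On the line, partial data give an NP-complete problem, while complete data give a linear program. To our knowledge, it has been open whether the problem with complete data is NP-hard in any fixed dimension, and likewise for minimising non-metric stress.

We show that both problems are $\exists\mathbb R$-complete for every fixed $d\ge2$ (Theorems 10 and 11).

Our starting point is the reduction by which Peters [2016] proved hardness of recognising Euclidean preferences. He represents a hyperplane as the bisector of two alternatives and a cell as a voter. He then separates scales, so that all the other comparisons are known in advance. Two obstacles arise in our setting.

First, we must also rank the distances between voters, and these depend on the unknown arrangement. We deal with this by proving that realisability of arrangements stays hard when we are told, to arbitrary accuracy, where a solution would lie (Section 4).

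Second, stress does not penalise ties, so a configuration of stress zero may put voters on bisectors or merge points. We replace each voter by a tiny grid, and attach a structure through which the collapse of any grid would spread to the whole configuration (Section 6).

## 2. Related Work

Much of the theory of ordinal embedding concerns the dimension needed in the worst case. A ranking of the pairs of $n$ objects can be embedded in dimension $n-2$ [Almendra-Hernández and Martínez-Sandoval 2021], and almost all rankings need dimension $\Omega(n)$ [Bilu and Linial 2005]. See Maldonado et al. [2026] for recent extremal results, and Chatziafratis and Indyk [2024] for triplet data. Alon et al. [2008] study embeddings that may invert nearly equal distances. Kleindessner and von Luxburg [2014] and Arias-Castro [2017] prove that embeddings are asymptotically unique.

The hardness results that we know leave comparisons unspecified. This is so for the reduction from Betweenness by McFee and Lanckriet [2011], for the results of Ihara Centurion et al. [2018] and Bhattacharjee and Dasgupta [2019], and for the inapproximability theorem of Arvanitakis et al. [2026]. Demaine et al. [2021] prove hardness for *metric* scaling, where numerical distances are given.

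The closest result is that of Peters [2016], which builds on Kang and Müller [2012]. There, voters rank alternatives, and no other distances are compared. By guessing the missing comparisons, one can deduce that embedding a complete ranking is not in NP unless $\mathrm{NP}=\exists\mathbb R$. This argument does not give NP-hardness, and it says nothing about stress.

Several of our tools have precedents. Arithmetic by incidences goes back to von Staudt and underlies the work of Mnëv [1988] and Shor [1991]. Variables confined to tiny ranges are used by Abrahamsen et al. [2020]. The hexagon in Section 4 is a classical closure figure of web geometry [Blaschke and Bol 1938]. Geometric repeated squaring appears in Goodman et al. [1989].

## 3. Preliminaries

The dimension $d$ is fixed throughout, and polynomial bounds may depend on it.

### 3.1 Distance rankings

A *ranking* on a finite set $X$ of at least three *objects* is a strict linear order $\prec$ on the two-element subsets of $X$. Given $x:X\to\mathbb R^d$ and a pair $e=\{a,b\}$, write $|e|=\|x(a)-x(b)\|$. We call $x$

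- an *embedding* if $e\prec f$ implies $|e|<|f|$;
- a *triplet embedding* if this implication holds whenever $e$ and $f$ share an object;
- a *weak embedding* if $x$ is not constant and $e\prec f$ implies $|e|\le|f|$.

Kruskal's *stress* of a non-constant map $x$ is
$$\min_{\hat d}\ \Big(\sum_e(|e|-\hat d_e)^2\Big/\sum_e|e|^2\Big)^{1/2},$$
where $\hat d$ ranges over the real vectors that are non-decreasing along $\prec$. Stress is continuous and invariant under similarities, so it attains its minimum. The minimum is zero exactly when a weak embedding exists.

### 3.2 Existential theory of the reals

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of polynomial equations and inequalities has a real solution. It lies between NP and PSPACE; see Schaefer et al. [2024]. We need the following bound.

**Theorem 1** (Basu, Pollack and Roy 1996)**.** *There is a constant $C$ with the following property. Suppose that $s$ strict inequalities of degree at most 2 in $N$ variables, with integer coefficients of bit size at most $\tau$, have a common real solution. Then they have a rational solution of bit size at most $s\tau2^{CN}$.*

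### 3.3 Arrangements of lines

We reduce from the same problem as Peters.

> **2-REALISABILITY**
> *Instance:* a set $S\subseteq\{-,+\}^n$ containing $(-,\dots,-)$ and $(+,\dots,+)$.
> *Question:* are there $n$ oriented lines in $\mathbb R^2$ such that, for each $\sigma\in S$, some point lies strictly on side $\sigma_i$ of line $i$ for all $i$?

**Theorem 2** (Kang and Müller 2012)**.** *2-REALISABILITY is $\exists\mathbb R$-complete.*

### 3.4 Two computational tools

**Lemma 3.** *Given nonzero rational polynomials of bounded degree and a nonempty open rational box, we can find in polynomial time a rational point of the box at which none of them vanishes.*

*Proof.* Fix the variables one at a time. If there are $s$ polynomials of degree at most $D$, then at most $sD$ values of the current variable turn one of them into the zero polynomial. So it suffices to try $sD+1$ equally spaced values. ∎

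We refer to an application of Lemma 3 as a *generic choice*. The next observation is standard [cf. Cucker et al. 1999].

**Lemma 4.** *The sign of a sum of boundedly many terms $r_j2^{-e_j}$, with rationals $r_j$ and integers $e_j$ given in binary, can be computed in polynomial time.*

*Proof.* Clear denominators, drop zero terms, and sort so that $e_1\le e_2\le\cdots$. If there is only one term, or if $2^{e_2-e_1}>\sum_j|r_j|$, the first term decides the sign. Otherwise $e_2-e_1$ is polynomially bounded, so we can merge the first two terms and repeat. ∎

## 4. Anchored Arrangements

A *sign pattern* is a map $\chi:V\times I\to\{-,+\}$. We call the elements of $V$ *voters* and those of $I$ *lines*. A *realisation* in $\mathbb R^k$ consists of vectors $p_v$ and linear forms $f_\ell$ such that $f_\ell(p_v)$ has sign $\chi(v,\ell)$ for all $v$ and $\ell$. An *anchor* consists of rational vectors $p^\circ_v$ and rational forms $f^\circ_\ell$ such that

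- each value $f^\circ_\ell(p^\circ_v)$ is zero or has sign $\chi(v,\ell)$;
- the vectors are pairwise linearly independent, and so are the forms;
- some given rational linear form is positive on all the vectors.

The second condition is the essential one. It will allow us to read off almost every comparison of distances from the anchor.

**Theorem 5.** *Fix $k\ge3$. From an instance $S$ of 2-REALISABILITY we can compute in polynomial time a sign pattern $\chi$ and an anchor in $\mathbb R^k$ such that:*

*(a) if $S$ is realisable, then the anchor is a limit of realisations of $\chi$;*

*(b) if $\chi$ has any realisation in $\mathbb R^k$, then $S$ is realisable.*

We first squeeze all points towards one point, and all lines towards one line through it. We then spread this degenerate picture out again by different means. Give every $\sigma\in S$ an extra coordinate $\sigma_0=+$, and put $h^*=(1,1,1)$ and $u^*=(1,1,-2)$.

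**Lemma 6.** *If there are vectors $h_0,\dots,h_n$ and $(u_\sigma)_{\sigma\in S}$ in $\mathbb R^3$ such that each $h_i\cdot u_\sigma$ has sign $\sigma_i$, then $S$ is realisable. If $S$ is realisable, there are such vectors with all $h_i$ arbitrarily close to $h^*$ and all $u_\sigma$ arbitrarily close to $u^*$.*

*Proof.* For the first claim, scale the $u_\sigma$ into the plane $h_0\cdot u=1$. On this plane each other $h_i$ is an affine function that takes both signs, so it defines an oriented line.

For the second claim, choose a point $(x_\sigma,y_\sigma)$ in each required cell. Use coordinates in which the all-plus point lies vertically above the all-minus point. Then the positive side of line $i$ has the form $y>m_ix+c_i$. Add a horizontal line $0$ below all the points, and set
$$h_i=(1,-\varepsilon m_i,-\varepsilon^2c_i),\qquad u_\sigma=(\varepsilon^2y_\sigma,\varepsilon x_\sigma,1).$$
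The inner products have the right signs. As $\varepsilon\to0$, the vectors tend to $(1,0,0)$ and $(0,0,1)$. Since $h^*\cdot u^*=0$, a linear change of the $u$'s, together with the dual change of the $h$'s, takes these limits to $h^*$ and $u^*$. ∎

### 4.1 The construction for $k=3$

Identify the point $(x,y)$ with the vector $(x,y,1)$. Two of our voters are the *poles* $E=(1,0,0)$ and $N=(0,1,0)$.

**Rails.** A *rail* is the graph of an increasing affine function $R$, represented by the form $y-R(x)$. This form is positive at $N$ and negative at $E$. For $r\in\{1,2,3\}$ we use a rail $G_{i,r}$ for each $i\in\{0,\dots,n\}$, and rails $A_{\sigma,r},B_{\sigma,r},C_{\sigma,r}$ for each $\sigma\in S$.

For any increasing affine functions $A,B,C$, the composition $CB^{-1}AC^{-1}BA^{-1}$ has slope 1. It is therefore a translation. Let $t_{\sigma,r}$ be its signed length for the three rails indexed by $(\sigma,r)$, and let $g_{i,r}$ be the slope of $G_{i,r}$.

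For each pair $(i,\sigma)$, let $R_1,\dots,R_{24}$ be the concatenation, for $r=1,2,3$, of the blocks
$$G_{i,r},\ A_{\sigma,r},\ B_{\sigma,r},\ C_{\sigma,r},\ A_{\sigma,r},\ B_{\sigma,r},\ C_{\sigma,r},\ G_{i,r}.$$
Each block conjugates a translation by $G_{i,r}$. Hence, wherever the rails are,
$$\Phi_{i,\sigma}:=R_{24}^{-1}R_{23}\cdots R_2^{-1}R_1\quad\text{is the translation by}\quad\sum_{r=1}^3 t_{\sigma,r}/g_{i,r}.\tag{1}$$

Given vectors $h_i$ near $h^*$ and $u_\sigma$ near $u^*$, we place the rails at
$$G_{i,r}(x)=\frac{7^r}{h_{i,r}}x+i,\qquad A_{\sigma,r}(x)=2x+c,\qquad B_{\sigma,r}(x)=3x+c,\qquad C_{\sigma,r}(x)=5x+c+3\cdot7^ru_{\sigma,r},\tag{2}$$
where the numbers $c=c(\sigma,r)$ are distinct multiples of $10^4$. Substitution gives $t_{\sigma,r}=7^ru_{\sigma,r}$, so $\Phi_{i,\sigma}$ translates by $h_i\cdot u_\sigma$.

The rails of the anchor are those of (2) with all $h_i=h^*$ and all $u_\sigma=u^*$. They are pairwise distinct, and every $\Phi_{i,\sigma}$ is the identity.

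**Tours.** For each $(i,\sigma)$, start at the point $P_1$ of $R_1$ with abscissa $\xi=\xi_{i,\sigma}$. Step horizontally to a point $P_2\in R_2$, then vertically to $P_3\in R_3$, and continue alternately. In the anchor, the tour closes with a vertical step from $P_{24}$ to $P_{25}=P_1$. The *corners* $P_j$ of all the tours are the remaining voters.

The abscissae of the twelve vertical steps of a tour are affine functions of $\xi$. Three of them are $\xi,\xi+1,\xi+2$. The others have slopes $7^r/2$, $3\cdot7^r/10$ and $7^r/5$. The ordinates of the four horizontal steps in block $r$ have slopes $7^r$, $3\cdot7^r/2$, $3\cdot7^r/5$ and $7^r$, and the first and last differ by $7^ru^*_r\ne0$. So in each family the twelve functions are distinct and non-constant.

A generic choice of the $\xi_{i,\sigma}$ now ensures that, over all tours,

- the vertical steps have distinct abscissae;
- the horizontal steps have distinct ordinates;
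- no corner lies on a rail other than its own.

In particular the corners are distinct, and every step has positive length.

**Intended inequalities.** If $\sigma_i=+$, we want the tour of $(i,\sigma)$ to satisfy
$$\begin{aligned}
y(P_j)&<R_j(x(P_j)), & y(P_{j+1})&<y(P_j) &&(j\text{ odd}),\\
x(P_j)&<R_j^{-1}(y(P_j)), & x(P_{j+1})&<x(P_j) &&(j\text{ even}).
\end{aligned}\tag{3}$$
If $\sigma_i=-$, we want all these inequalities reversed. The left column defines $\chi$ for a corner and its own rail. The right column needs further lines.

**Supports and guards.** Consider a vertical step with abscissa $a$. Name its ends $P$ and $Q$ so that the intended inequality is $x(P)<x(Q)$, and let $s=\pm1$ be the sign of $y(Q)-y(P)$ in the anchor. We add two lines.

- The *support* has anchor form $x-a$. We define $\chi$ on it to be $-$ at $P$, $+$ at $Q$, and $-s$ at $N$.
- The *guard* has anchor form $x+sy-a'$, with $a'$ chosen so that the form is negative at $P$ and positive at $Q$.

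Horizontal steps are treated in the same way, exchanging $x$ with $y$ and $E$ with $N$. We choose the constants $a'$ generically, so that the guards are distinct lines and contain no corner.

**Fences.** Finally, add four *fences* $\pm x\pm y+b$, with $b$ large enough that they are positive on all corners.

We have now defined $\chi$ wherever an anchor form vanishes on an anchor vector. All other entries of $\chi$ are the signs in the anchor. The voters are distinct, the lines are distinct, and the fence $x+y+b$ is positive on every voter. So we have indeed built an anchor.

### 4.2 Proof of Theorem 5

*Part (a) for $k=3$.* Take vectors close to $h^*$ and $u^*$ from Lemma 6, and place the rails according to (2).

In each tour, keep $x(P_1)=\xi$. Determine the other coordinates successively, satisfying each of the first 47 inequalities of the tour with slack $\varepsilon$. As $\varepsilon\to0$, we have $x(P_{24})\to\xi+h_i\cdot u_\sigma$. Since $h_i\cdot u_\sigma$ has sign $\sigma_i$, the last inequality also holds for small $\varepsilon$.

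For the support of a vertical step use the form $x-\tilde a-s\varepsilon'y$, where $\tilde a$ is the mean of $x(P)$ and $x(Q)$, and $\varepsilon'>0$ is sufficiently small. Treat horizontal steps symmetrically. Leave the poles, guards and fences unchanged.

This gives the correct sign at every entry that vanishes in the anchor. The configuration can be made arbitrarily close to the anchor, and then the other entries are correct too.

*Part (b) for $k=3$.* Take any realisation. The fences show all four sign combinations on $(E,N)$, so the poles are linearly independent. Moreover, on any linear combination of the poles some fence is non-positive, whereas all fences are positive on the corners. Thus the span of the poles misses the convex hull of the corners.

It follows that some linear form vanishes on the poles and is positive on the corners. After a change of basis and positive rescaling, we may assume that $E=(1,0,0)$, that $N=(0,1,0)$, and that every corner has third coordinate 1.

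Each rail is positive at $N$ and negative at $E$, so it is again the graph of an increasing affine function. The left column of (3) therefore holds, reversed when $\sigma_i=-$.

Consider a vertical step. Its support and guard are both negative at $P$, positive at $Q$ and positive at $E$. They have opposite signs at $N$. Some positive combination of them vanishes at $N$. This combination is an increasing function of $x$ alone, which gives $x(P)<x(Q)$. Horizontal steps are symmetric, so the right column holds as well.

Now chain the inequalities around a tour. If $\sigma_i=+$, we obtain $x(P_1)<\Phi_{i,\sigma}(x(P_1))$. If $\sigma_i=-$, we obtain the reverse. By (1), the vectors $h_i=(1/g_{i,r})_r$ and $u_\sigma=(t_{\sigma,r})_r$ satisfy the hypothesis of Lemma 6. Hence $S$ is realisable.

*The case $k>3$.* We use the lifting of Kang and Müller. Replace each voter $p$ by the copies $(p,s)$ with $s\in\{\pm1\}^{k-3}$. Let the old forms ignore the new coordinates, and add the $k-3$ new coordinate forms as lines, with their evident signs. The anchor conditions and part (a) carry over.

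In any realisation, the new forms define a linear map to $\mathbb R^{k-3}$ that sends the copies of a voter into all the open orthants. This map is therefore onto, and the convex hull of the copies meets its three-dimensional kernel. Choose one such point of the kernel for each voter. The old forms have the required signs on these points, so we obtain a realisation of the original pattern in $\mathbb R^3$. ∎

## 5. The Recognition Problem for Distance Rankings

> **$d$-ORDINAL-EMBEDDING**
> *Instance:* a set $X$ and a ranking $\prec$ of all its pairs.
> *Question:* does $\prec$ have an embedding in $\mathbb R^d$?

> **$d$-ZERO-STRESS**
> *Instance:* a set $X$ and a ranking $\prec$ of all its pairs.
> *Question:* does $\prec$ have a weak embedding in $\mathbb R^d$?

We begin with the easy upper bounds.

**Proposition 7.** *Both problems are in $\exists\mathbb R$ for every $d$, and in P for $d=1$.*

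*Proof.* Comparisons of squared distances are quadratic inequalities, which gives the first claim. For $d=1$, let $\{a,b\}$ be the last pair of the ranking. Its points must be extreme, and we may take $a$ to be leftmost. The ranking of the pairs containing $a$ then gives the left-to-right order of all objects. So all distances become linear expressions, and we are left with a linear program. ∎

From now on let $d\ge2$. Take $\chi$ and its anchor from Theorem 5 with $k=d+1$. Following Peters, introduce two *alternatives* $a_\ell,b_\ell$ for every line $\ell$. We call the voters and alternatives *sites*. A placement of the sites *respects* $\chi$ if each voter $v$ is strictly closer to $a_\ell$ than to $b_\ell$ when $\chi(v,\ell)=+$, and strictly closer to $b_\ell$ when $\chi(v,\ell)=-$.

**Lemma 8.** *If some placement $x$ in $\mathbb R^d$ respects $\chi$, then $S$ is realisable.*

*Proof.* The function $z\mapsto\|z-x(b_\ell)\|^2-\|z-x(a_\ell)\|^2$ is affine, and has sign $\chi(v,\ell)$ at $x(v)$. Homogenising gives a realisation of $\chi$ in $\mathbb R^{d+1}$. Apply Theorem 5(b). ∎

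Call the pairs $\{v,a_\ell\}$ and $\{v,b_\ell\}$ *twins* if $f^\circ_\ell(p^\circ_v)=0$.

**Lemma 9.** *We can compute in polynomial time a placement $y$ of the sites at distinct rational points such that:*

*(i) two different pairs have the same length exactly when they are twins;*

*(ii) all comparisons required by $\chi$ hold, except those between twins;*

*(iii) if $S$ is realisable, there are placements arbitrarily close to $y$ that respect $\chi$.*

*Proof.* We first place the voters by a projective map. Let $M$ be a square matrix of order $d+1$, with upper rows $M_0$ and last row $\lambda$, and put
$$y(v)=M_0p^\circ_v/\lambda(p^\circ_v).$$
Choose $M$ generically from a box in which $\lambda$ is positive on all anchor vectors. We require that $M$ is invertible and that $\lambda$ is proportional to no $f^\circ_\ell$. Then the points $y(v)$ are distinct. The forms $f^\circ_\ell M^{-1}$ define distinct oriented affine hyperplanes $H_\ell$, and their values at $y(v)$ are $f^\circ_\ell(p^\circ_v)/\lambda(p^\circ_v)$.

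We impose two further conditions.

First, the distances between voters must be distinct. Take different pairs $\{v,w\}$ and $\{v',w'\}$, say with $v\notin\{v',w'\}$. Clearing denominators in the difference of their squared lengths gives a polynomial of degree at most 8 in $M$. It does not vanish when $M_0p^\circ_v\neq0$ and $\lambda$ is zero at $p^\circ_v$ but at none of the other vectors involved. Such an $M$ exists by pairwise independence.

Second, no two different voters $v,w$ may be mirror images in some $H_\ell$. Being mirror images would imply $f^\circ_\ell(p^\circ_v)\ne0$ and
$$f^\circ_\ell(p^\circ_v)\,\lambda(p^\circ_w)+f^\circ_\ell(p^\circ_w)\,\lambda(p^\circ_v)=0.$$
By pairwise independence, this is a non-trivial linear equation in $\lambda$. So a generic choice meets both conditions.

Now let $\rho_\ell$ be the reflection in $H_\ell$. Put $y(a_\ell)=\alpha_\ell$ on the positive side of $H_\ell$, and $y(b_\ell)=\rho_\ell(\alpha_\ell)$. This gives (ii), and gives twins equal lengths. As polynomials in the $\alpha_\ell$, the squared distances are as follows.

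- Between voters, they are distinct positive constants.
- From $v$ to $a_\ell$ and $b_\ell$, they are $\|\alpha_\ell-y(v)\|^2$ and $\|\alpha_\ell-\rho_\ell y(v)\|^2$. By the mirror condition, the only coincidences among these are the twins.
- From $a_\ell$ to $b_\ell$, we get $4\operatorname{dist}(\alpha_\ell,H_\ell)^2$. Its quadratic part has rank $1<d$, so it differs from the previous polynomials.
- Between alternatives of different lines $\ell,\ell'$, they are $\|\alpha_\ell-\varphi(\alpha_{\ell'})\|^2$ with $\varphi\in\{\mathrm{id},\rho_\ell,\rho_{\ell'},\rho_\ell\rho_{\ell'}\}$. These four maps are different because $H_\ell\ne H_{\ell'}$.

Polynomials that involve different sets of points $\alpha_\ell$ are different, and none of the polynomials is zero. Hence a generic choice of the $\alpha_\ell$ gives distinct points satisfying (i).

For (iii), apply the same projective map to a realisation close to the anchor. Keep the points $\alpha_\ell$, and reflect them in the new hyperplanes. ∎

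Let $\prec_0$ rank the pairs of sites by their lengths under $y$, with twins ordered as $\chi$ requires.

**Theorem 10.** *$d$-ORDINAL-EMBEDDING is $\exists\mathbb R$-complete for each $d\ge2$.*

*Proof.* Containment is Proposition 7. We map $S$ to $\prec_0$. If $S$ is realisable, take a placement from Lemma 9(iii) so close to $y$ that all strict comparisons under $y$ survive. This is an embedding of $\prec_0$. Conversely, every embedding of $\prec_0$ respects $\chi$, so Lemma 8 applies. ∎

## 6. Minimising Stress

The preceding reduction is useless for stress, because $y$ is a weak embedding of $\prec_0$ whether or not $S$ is realisable. In this section we enlarge the instance to exclude such solutions.

**Theorem 11.** *Fix $d\ge2$. From $S$ we can compute in polynomial time a ranking that has an embedding in $\mathbb R^d$ if $S$ is realisable, and has no weak embedding in $\mathbb R^d$ otherwise. In particular, $d$-ZERO-STRESS is $\exists\mathbb R$-complete.*

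### 6.1 Grids

Let $m=\max\{16,(4d)^{d-1}\}$. Two points of $\{0,\dots,2m\}^k$ are *adjacent* if they are at distance 1. A point is *even* if all its coordinates are even.

**Lemma 12.** *Let $1\le k\le d$ and $x:\{0,\dots,2m\}^k\to\mathbb R^d$. Suppose that under $x$ no adjacent pair is longer than any pair of distinct even points. Then $x$ is constant, or its image has affine dimension at least $k$.*

*Proof.* Let $r$ be the greatest length of an adjacent pair. If $r=0$, then $x$ is constant. Otherwise the $(m+1)^k$ even points are mapped at least $r$ apart, and within distance $2kmr$ of $x(0)$. If the image lay in a flat of dimension $k-1$, comparing volumes of balls would give
$$(m+1)^k\le(4km+1)^{k-1}\le(4k)^{k-1}(m+1)^{k-1}.$$
This contradicts the choice of $m$. ∎

Replace every voter by a *cluster* of objects indexed by $\{0,\dots,2m\}^d$. Each object $p$ of a cluster gets an *offset* $\gamma_p\in\mathbb Q^d$ within distance $1/10$ of its index. Each alternative remains a single object, with offset $0$. Let $Y$ be the resulting set, and write $[p]$ for the site of $p\in Y$. Choose the offsets generically so that:

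- **(G1)** the numbers $\|\gamma_p-\gamma_{p'}\|$, over all pairs that lie in a common cluster, are distinct;
- **(G2)** for any two distinct sites $P,Q$, the numbers $(y(P)-y(Q))\cdot(\gamma_p-\gamma_{p'})$ with $[p]=P$ and $[p']=Q$ are distinct.

Define a ranking $\prec_Y$ on $Y$ as follows. Pairs within a cluster come first, ordered by (G1). The other pairs follow in the order $\prec_0$ of their sites, and pairs with the same two sites are ordered by (G2).

For distinct $p,p'\in Y$, define the *direction* $D(p,p')$ to be $y([p])-y([p'])$ if their sites differ, and $\gamma_p-\gamma_{p'}$ otherwise.

### 6.2 The frame

Let $e_1,e_2$ be the first two unit vectors, and put $t_j=2^{-2^j-1}$. Thus $t_0=1/4$ and $t_{j+1}=2t_j^2$. The infinite *frame* $Z\subset\mathbb R^d$ consists of

- the origin $o$;
- the *centres* $(0,\,1+\beta_1/8,\,\beta_2/8,\dots,\beta_{d-1}/8)$ for $\beta\in\{0,\dots,2m\}^{d-1}$, where $c_0$ denotes the centre with $\beta=0$;
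- for each $j\ge0$, the three points of *level* $j$, namely $u_j^\pm=\pm t_je_1$ and $w_j=-\tfrac12t_je_2$.

We record two properties. Since $w_{j+1}=-t_j^2e_2$, every centre $c$ satisfies
$$\|c-o\|<\|c-u_j^\pm\|<\|c-w_{j+1}\|.\tag{4}$$
Indeed, the three squares are $\|c\|^2$, $\|c\|^2+t_j^2$ and $\|c\|^2+2(c\cdot e_2)t_j^2+t_j^4$. Also, every nonzero distance in $Z$ is at least $1/8$ or lies in $[t_j/4,\,2t_j]$ for some $j$.

We will put a small copy of $Y$ at a point $q$ in general position with respect to the frame.

**Lemma 13.** *We can compute in polynomial time a rational point $q$ with $\|q-c_0\|\le1/2$, and a rational $\eta>0$, such that for all $z,z',z''\in Z$ and all directions $D$,*
$$\big|\|q-z\|-\|z'-z''\|\big|\ge\eta,\qquad |(z-z')\cdot(2q-z-z')|\ge\eta\|z-z'\|,\qquad |D\cdot(q-z)|\ge\eta.$$

*Proof.* The set $Z$ is compact and countable. So the points $q$ for which some $\|q-z\|$ equals some $\|z'-z''\|$ form a closed null set.

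Next, describe the bisector of distinct $z,z'\in Z$ by its unit normal and the midpoint of $z$ and $z'$. We claim that these data have compact countable closure. If only one of the two points tends to $o$, the limit is again a bisector of two frame points. If both tend to $o$, then the midpoint tends to $o$. In that case, since $t_{j+1}/t_j\to0$, every limiting normal is parallel to the difference of two points of $\{0,\pm e_1,-e_2/2\}$. This proves the claim. Hence the bisectors and their limits also cover only a closed null set.

Take a closed rational ball $\Omega$, within distance $1/2$ of $c_0$, that misses both null sets. By compactness, the first two inequalities hold throughout $\Omega$ with some positive constant in place of $\eta$. The ball and the constant depend only on $d$.

Choose $q_0$ generically in the interior of $\Omega$ so that $D\cdot q_0\ne0$ for all directions $D$. Compute a rational $\theta>0$ so small that, whenever $\|q-q_0\|\le\theta$ and $\|z\|\le\theta$, we have $q\in\Omega$ and $|D\cdot(q-z)|\ge\theta$ for all $D$. There are only polynomially many frame points of norm greater than $\theta$, and their coordinates have polynomial bit size. Choose $q$ generically within distance $\theta$ of $q_0$, so that $D\cdot(q-z)\ne0$ for these points too. Now take $\eta$ below all the positive bounds obtained. ∎

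### 6.3 Choosing the scales

Compute an integer $K\ge100$ of polynomial bit size with two properties.

- The norms of all $y(P)$, all offsets, all directions, and all $q-z$ with $z\in Z$ are at most $K$.
- The following are at least $1/K$: the number $\eta$, the norms of the directions, the gaps between different squared distances under $y$, and the gaps in (G2).

Call a placement $y'$ of the sites *close* if $\|y'(P)-y(P)\|<K^{-4}$ for every site $P$. The close placements that respect $\chi$ are described by strict quadratic inequalities, and one exists if $S$ is realisable. By Theorem 1, we can therefore compute a polynomially bounded integer $B\ge1$ with the following property. If $S$ is realisable, then some close placement respects $\chi$ and makes the squared lengths of any two twins differ by at least $\rho:=2^{-2^B}$.

Let $\mu_j=2^{-3\cdot2^{j-1}}$. Both $t_j/\mu_j$ and $\mu_j/t_{j+1}$ are at least $2^{2^{j-1}-1}$. Take the least $J\geq 1$ for which this bound is at least $K^{10}$, and put
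$$L=B+J+1,\qquad\mu=\mu_J,\qquad\nu=\mu_L/\mu_J.$$
Then $\mu\le K^{-10}$ and $\nu\le\rho K^{-6}$. By the description of the distances in the frame,
$$\text{for }s\in\{\mu,\mu\nu\},\text{ no distance in $Z$ lies in }[K^{-9}s,\,K^9s].\tag{5}$$

Our set $X$ of objects consists of $Y$, the origin, the centres, and levels $0,\dots,L+1$. It has polynomial size. Given a close placement $y'$, leave the frame points where they are and put
$$x(p)=q+\mu\big(y'([p])+\nu\gamma_p\big)\qquad(p\in Y).\tag{6}$$

Define the *scale* $s(p,p')$ of a pair in $Y$ to be $\mu$ if its sites differ, and $\mu\nu$ otherwise. Then
$$\|x(p)-q\|\le K^{-8},\qquad\big\|x(p)-x(p')-s(p,p')D(p,p')\big\|\le3K^{-4}s(p,p').\tag{7}$$
In particular, a pair of scale $s$ has length between $s/(2K)$ and $2Ks$.

### 6.4 The ranking

A pair of objects is a *frame pair*, a *$Y$-pair*, or a *mixed pair* $\{p,z\}$ with $p\in Y$ and $z\in Z$. We define $\prec$ by six rules, none of which mentions $y'$.

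1. Frame pairs are ordered by their lengths in $Z$. Ties are treated below.
2. $Y$-pairs are ordered by $\prec_Y$.
3. A frame pair $\{z,z'\}$ precedes a $Y$-pair of scale $s$ exactly when $\|z-z'\|<s$.
4. Every $Y$-pair precedes every mixed pair.
5. A mixed pair $\{p,z\}$ precedes a frame pair $\{z',z''\}$ exactly when $\|q-z\|<\|z'-z''\|$.
6. Consider different mixed pairs $\{p,z\}$ and $\{p',z'\}$. If $p=p'$ or $\|z-z'\|>s(p,p')$, the first comes later exactly when $\|q-z\|>\|q-z'\|$. Otherwise it comes later exactly when $D(p,p')\cdot(q-z')>0$.

Ties between frame pairs are broken by symbolic perturbation [Edelsbrunner and Mücke 1990]. Number all the coordinates of the frame points in $X$, and add $\varepsilon^{3^i}$ to coordinate number $i$. The difference of two squared lengths is a nonzero polynomial of degree 2 in the perturbations, and distinct monomials yield distinct powers of $\varepsilon$. For small $\varepsilon>0$, the lowest power with a nonzero coefficient decides the comparison.

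By Lemma 4, all the rules can be evaluated in polynomial time.

**Lemma 14.** *For every close placement $y'$, rules 3–6 agree with strict comparisons of lengths under (6). The relation $\prec$ is a linear order.*

*Proof.* Rule 3 follows from (5) and (7). Rules 4 and 5 follow from (7) and the first inequality of Lemma 13, where for rule 4 we take $z'=z''$.

For rule 6, write $\|x(p)-z\|^2-\|x(p')-z'\|^2=F_1+F_2$, where
$$F_1=(z'-z)\cdot(2x(p)-z-z'),\qquad F_2=(x(p)-x(p'))\cdot(x(p)+x(p')-2z').$$
If $z\ne z'$, then (7) and Lemma 13 show that $F_1$ has the sign of $\|q-z\|-\|q-z'\|$, and that
$$K^{-3}\|z-z'\|\le|F_1|\le K^3\|z-z'\|.$$
If $p\ne p'$, they show that $F_2$ has the sign of $D(p,p')\cdot(q-z')$, and that
$$K^{-3}s(p,p')\le|F_2|\le K^3s(p,p').$$
When both terms are nonzero, (5) says that $\|z-z'\|$ and $s(p,p')$ differ by a factor greater than $K^9$. So the term selected by rule 6 determines the sign of the sum.

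For the second claim, take $y'=y$ and perturb the frame slightly as above. All rules except rule 2 then describe the actual order of lengths. In this order, the $Y$-pairs of scale $\mu\nu$ form an interval, and those of scale $\mu$ form a later interval. Rule 2 only orders the pairs within each interval. ∎

### 6.5 Proof of Theorem 11

**Suppose that $S$ is realisable.** Take a close placement $y'$ that respects $\chi$ with margin $\rho$ between twins, and define $x$ by (6). We check rule 2.

Pairs within clusters are ordered by (G1), and by (7) they are shorter than the other $Y$-pairs. For objects $p,p'$ at different sites, put $\Delta=y'([p])-y'([p'])$ and $g=\gamma_p-\gamma_{p'}$. Their squared distance, divided by $\mu^2$, is
$$\|\Delta\|^2+2\nu\,\Delta\cdot g+\nu^2\|g\|^2.$$
The first term is within $5K^{-3}$ of its value under $y$. The other two terms together have absolute value at most $5\nu K^2\le5\rho K^{-4}$. These errors are too small to overturn a gap of $1/K$ under $y$, and the second is too small to overturn a gap of $\rho$ between twins. So pairs with different pairs of sites follow $\prec_0$.

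For two pairs with the same sites, the first terms cancel. Their values of $\Delta\cdot g$ are ordered as in (G2), and differ by at least $1/K-8K^{-3}$. The middle term therefore dominates the last, which is at most $4\nu^2K^2$. This proves rule 2.

By Lemma 14, a sufficiently small perturbation of the frame turns $x$ into an embedding of $\prec$.

**Suppose that $x$ is a weak embedding of $\prec$.** We will repeatedly use the fact that if a pair has length zero, then so has every earlier pair.

*The centres span a hyperplane or more.* Some two centres are at distance $m/4\ge4$ in $Z$. By rules 1 and 5, their pair comes after every pair that joins $c_0$ to an object other than a centre. So if $x$ were constant on the centres, it would be constant on $X$, which is excluded. Lemma 12 now shows that the images of the centres have affine dimension at least $d-1$. Consequently, *at most two points of $\mathbb R^d$ can have the same list of distances to these images.*

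*No level collapses.* We show by induction that $x(o),x(u_j^+),x(u_j^-)$ are distinct for $j=0,\dots,L+1$.

For $j=0$, the three pairs among these objects have length at least $1/4$ in $Z$. They therefore come after all adjacent pairs of centres. If one of them had length zero under $x$, then $x$ would be constant on the centres.

Assume the claim for some $j\le L$. If $x(w_{j+1})=x(o)$, then (4) forces the three distinct points $x(o),x(u_j^+),x(u_j^-)$ to have equal distances to every centre. This is impossible, so $\{o,w_{j+1}\}$ has positive length under $x$. In $Z$ this pair has length $t_{j+1}/2$, so it precedes the three pairs among $o,u_{j+1}^+,u_{j+1}^-$. These have positive length too, which completes the induction.

*The clusters are full-dimensional.* Since $t_{L+1}<\mu\nu$, rule 3 puts every $Y$-pair after $\{o,u_{L+1}^+\}$. Hence $x$ is injective on $Y$. Within a cluster, adjacent pairs have offset distance at most $1.2$, and even pairs have offset distance at least $1.8$. By Lemma 12, the image of every cluster affinely spans $\mathbb R^d$.

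*The sign pattern is realised.* For a line $\ell$, consider the affine function
$$z\mapsto\|z-x(b_\ell)\|^2-\|z-x(a_\ell)\|^2.$$
It is not constant, because $x(a_\ell)\ne x(b_\ell)$. By rule 2, each of its values on the cluster of a voter $v$ is zero or has sign $\chi(v,\ell)$. These values are not all zero, since the cluster spans $\mathbb R^d$. The function thus has sign $\chi(v,\ell)$ at the barycentre of the cluster.

Placing each voter at the barycentre of its cluster therefore respects $\chi$. By Lemma 8, $S$ is realisable. ∎

An estimate within a multiplicative factor distinguishes zero from a positive number, so we obtain the following.

**Corollary 15.** *Fix $d\ge2$. Unless $\mathrm P=\exists\mathbb R$, and in particular unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates the minimum stress of a ranking in $\mathbb R^d$ within any multiplicative factor.*

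## 7. Other Forms of Ordinal Data

The proof of Theorem 10 embeds the whole ranking in one direction, and uses only comparisons of $\{v,a_\ell\}$ with $\{v,b_\ell\}$ in the other. It therefore applies to every format of data that lies between these two.

**Corollary 16.** *For each $d\ge2$, the following problems are $\exists\mathbb R$-complete.*

*(a) Given, for each object, a strict ranking of all the other objects, decide whether these are the distance rankings of a point set in $\mathbb R^d$.*

*(b) Given a strict linear order on $V\times A$, decide whether it is the order of the distances between two point families in $\mathbb R^d$ indexed by $V$ and $A$.*

*(c) Given a finite metric space with distinct distances, decide whether its ordinal dimension is at most $d$. The same holds for its triplet dimension.*

Here the ordinal dimension and the triplet dimension are the least dimensions that admit an embedding and a triplet embedding, respectively, of the induced ranking [Chatziafratis and Indyk 2024].

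*Proof.* Each problem is a system of quadratic inequalities. For hardness of (a) and (b), restrict $\prec_0$ to the relevant comparisons. For (c), give the pairs distinct rational distances in $[1,2]$ that increase along $\prec_0$; this defines a metric. If $S$ is realisable, an embedding of $\prec_0$ solves each of these instances. Conversely, any solution respects $\chi$, and Lemma 8 applies. ∎

Part (c) also shows that it is $\exists\mathbb R$-hard to decide whether a metric has an ordinal embedding in the plane with relaxation 1, in the sense of Alon et al. [2008].

Peters' argument about forbidden configurations now transfers as well.

**Corollary 17.** *Fix $d\ge2$. Unless $\exists\mathbb R\subseteq\mathrm{coNP}$, the rankings that embed in $\mathbb R^d$ cannot be characterised by a polynomial-time recognisable family of forbidden restrictions to subsets of the objects.*

*Proof.* A subset inducing a forbidden ranking would be an efficiently checkable certificate of non-embeddability. Apply Theorem 10. ∎

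## 8. Conclusions

Complete ordinal data make multidimensional scaling easy on the line, but from the plane onwards the problem is as hard as solving general systems of polynomial inequalities. Accepting degenerate solutions, as Kruskal's stress does, does not change this.

Our instances depend on very small differences between distances, so our results do not exclude good *additive* approximations of the stress. It would also be interesting to know what happens for the $\ell_1$- and $\ell_\infty$-metrics, where bisectors are no longer hyperplanes.

Finally, Theorem 5 makes no reference to distances. It may be useful for other recognition problems in which a reduction has to supply a complete description of a configuration that it cannot compute.
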